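\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\bad}{bad}

\title{A Short Analysis of the Line-Point Low-Degree Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the line-point low-degree testing theorem of Harsha, Kumar, Saptharishi and Sudan. If $f\colon\F_q^m\to\F_q$ has expected agreement $\eps$ with degree-$d$ polynomials on a random line, then it has agreement at least $\eps-50(d/q)^{1/3}$ with one polynomial of total degree at most $d$. This holds for every finite field and every $m$. The exponent $1/3$ matches the recent analysis of Kominers, Thaler and Zheng.

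The proof shows that restricting to a random hyperplane barely increases the best agreement with a degree-$d$ polynomial. The increase decays geometrically with the dimension, so the theorem follows by summing from $\F_q^m$ down to lines. We need no self-correction, no low-error test, no list decoding and no reduction from weak to strong agreement. The tools are linear algebra, Newton iteration and second moments.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the soundness of the line-point test. The test is given a points table $f\colon\F_q^m\to\F_q$ and a lines table, which assigns a univariate polynomial $P_\ell$ of degree at most $d$ to each line $\ell$. It picks a uniform point $x$ and a uniform line $\ell$ through $x$, and accepts if $P_\ell(x)=f(x)$. One wants to show that the acceptance probability is accounted for by the agreement of $f$ with a single polynomial of total degree at most $d$.

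The test is due to Rubinfeld and Sudan~\cite{RS96} and is an ingredient of the PCP theorem~\cite{ALMSS98}. For acceptance probability close to $1$, Polishchuk and Spielman~\cite{PS94} and Friedl and Sudan~\cite{FS95} analysed it over fields of size $O(d)$. For small acceptance probability, Arora and Sudan~\cite{AS03} analysed it over fields of size polynomial in $d$, while Raz and Safra~\cite{RS97} used planes in place of lines. Harsha, Kumar, Saptharishi and Sudan~\cite{HKSS24} were the first to handle lines, small acceptance probability and linear-sized fields together, with additive error $O((d/q)^\tau)$ for a small constant $\tau>0$. Building on their approach, Kominers, Thaler and Zheng~\cite{KTZ26} showed that acceptance $\eps\ge C(d/q)^{1/3}$ gives agreement $\Omega(\eps)$. A later version with Dao~\cite{DKTZ26} shows that this exponent is optimal.

We reprove the theorem of~\cite{HKSS24} with $\tau=1/3$. The complete argument is in Sections~\ref{sec:prelim}--\ref{sec:lifting}, and it assumes no earlier result on low-degree testing.

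\subsection{Technical contributions}

The proof in~\cite{HKSS24} has five stages:
\begin{enumerate}\itemsep0pt
\item a bivariate theorem with agreement $\operatorname{poly}(\eps)$;
\item its conversion to list-decoding and high-agreement forms;
\item an $m$-variate low-error theorem, by repeated self-correction;
\item a reduction of the high-error case to that theorem, by self-correction with advice and spectral estimates for points, lines and planes;
\item a second conversion to high agreement.
\end{enumerate}
We shorten the first stage and replace the other four by one counting argument on hyperplanes.

\paragraph{Higher dimensions.}
We use the consistency graph of Raz and Safra~\cite{RS97} (see also~\cite{MR08}). Its near-transitivity, and the plan of finding a clique and interpolating on it, are theirs. As usually applied, their induction loses a factor of $m$. The main observation here is that the argument works for \emph{sparse} families: $O(dq^2/t^3)$ hyperplanes of agreement $t$ suffice, whatever the dimension. Since there are about $q^m$ hyperplanes, the losses form a geometric series. Getting summable losses from a dimension-free number of hyperplanes is an idea from the low-error analysis of Reed--Muller tests by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman~\cite{BKSSZ10}; see also~\cite{HSS13}. Other dimension-free analyses, for cubes and for planes, appear in~\cite{BDN17,BR25}.

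\paragraph{Two dimensions.}
We keep the outline of~\cite{AS03,HKSS24}: interpolate a trivariate polynomial, then lift a simple root along the lines through one point. The use of weighted degree and the lifting lemma (Lemma~\ref{lem:newton}) come from~\cite{HKSS24}. Interpolating on a few lines so as to force all the others is the degree reduction of Guth and Katz~\cite{GK10}. It was brought to this test, with randomly sampled lines, in~\cite{KTZ26} and independently in~\cite{HKKSS26}. We choose the lines greedily, which needs no tail bound. To find a simple root we use the minimal-degree argument from the joints problem~\cite{GK10,KSS10,Qui10}. This avoids discriminants and works in every characteristic.

Our description of~\cite{KTZ26,DKTZ26} rests on their abstracts and on the account in~\cite{HKKSS26}, so they may overlap with our argument more than we indicate, particularly in Section~\ref{sec:bivariate}. We claim no novelty for the exponent.

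\subsection{Our results}

\begin{theorem}[Line-point test]\label{thm:main}
Let $\F_q$ be a finite field and let $m,d\ge1$. Suppose that $f\colon\F_q^m\to\F_q$ and polynomials $P_\ell$ of degree at most $d$ satisfy
\[
\Pr_{x\in\F_q^m,\ \ell\ni x}[f(x)=P_\ell(x)]\ge\eps .
\]
Then there is an $m$-variate polynomial $Q$ of total degree at most $d$ with
\[
\Pr_{x\in\F_q^m}[f(x)=Q(x)]\ge\eps-50\,(d/q)^{1/3}.
\]
\end{theorem}

\begin{remark}
This gives agreement $\eps-\eps_0$ for every $\eps_0\ge50(d/q)^{1/3}$. That is the main theorem of~\cite{HKSS24}, with the hypothesis $\eps_0\ge\Omega((d/q)^\tau)$ as in its abstract and proofs. The displayed statement there omits the constant and reads $\eps_0>(d/q)^\tau$. Theorem~\ref{thm:main} gives this form too, with $\tau=1/6$, when $q\ge50^6d$. Some such condition is necessary: Appendix~\ref{app:constant} shows that the constant-free form fails at $d=3q/4$ for every $\tau$.
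\end{remark}

The work lies in the following statement about hyperplanes, which for $m=2$ are lines. Throughout, we put
\[
\eta:=10\,(d/q)^{1/3},\qquad e_2:=1,\qquad e_m:=2\quad(m\ge3).
\]

\begin{theorem}[Gluing]\label{thm:glue}
Let $m\ge2$, $\eta\le t\le1$ and $f\colon\F_q^m\to\F_q$. Let $\cH$ be a set of
\[
N\ge1000\,d\,q^{e_m}/t^3
\]
hyperplanes. Suppose that each $H\in\cH$ carries a polynomial $Q_H$ of degree at most $d$ that agrees with $f$ on at least a $t$-fraction of $H$. Then some $m$-variate polynomial $Q$ of degree at most $d$ satisfies $Q|_H=Q_H$ for at least $t^2N/16$ of the $H\in\cH$.
\end{theorem}

We say that $Q$ \emph{explains} $H$ if $Q|_H=Q_H$.

\subsection{Proof overview}

\subsubsection{From gluing to the test}

Consider the hyperplanes on which the best agreement of $f$ exceeds both $\eta$ and the best global agreement by at least $s$. If there are many, Theorem~\ref{thm:glue} explains many of them by one polynomial $Q$. The set $\{f=Q\}$ is then unusually dense on many hyperplanes, which Chebyshev's inequality forbids. So there are only $O(dq^{e_m}/s^3)$ of them. Integrating over $s$ bounds the average gain from restricting to a hyperplane, and these bounds have sum $O(\eta)$ over all dimensions. The additive form of the theorem comes out directly.

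\subsubsection{Proving the gluing theorem}

For $m=2$, we discard some lines and points and find a low-degree surface $A(x,z)=0$ containing the graphs of all the remaining line polynomials. At a point where $\partial_zA\ne0$, Newton iteration yields a factor $z-Q(x)$ of $A$, and this $Q$ explains many lines.

For $m\ge3$, we join two hyperplanes when their polynomials agree on the intersection. The resulting graph is dense, and non-adjacent vertices have at most $(d+1)q^2$ common neighbours. It therefore has a large clique, and one polynomial explains almost all of that clique.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains three elementary lemmas. Section~\ref{sec:bivariate} proves Theorem~\ref{thm:glue} for $m=2$. Section~\ref{sec:lifting} proves it for $m\ge3$ and deduces Theorem~\ref{thm:main}. The appendix is not used in these proofs.

\section{Preliminaries}\label{sec:prelim}

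\paragraph{Notation.}
We write $\F=\F_q$. Theorem~\ref{thm:main} is trivial if $\eta>1$, so outside the appendix we assume $\eta\le1$, that is, $q\ge1000d$. A \emph{flat} is an affine subspace. Polynomials on a flat are taken in affine coordinates, and degree means total degree. Polynomials of degree less than $q$ are determined by their values. For a function $g$ on a flat, $\agr(g)$ is the largest fraction of points on which $g$ agrees with a polynomial of degree at most $d$.

\subsection*{Polynomial identity lemma}

\begin{lemma}\label{lem:zeros}
Let $R$ be a nonzero polynomial of degree at most $D<q$ on a flat of dimension $k\ge1$. Then $R$ has at most $Dq^{k-1}$ zeros. If $R$ vanishes on $j$ distinct hyperplanes of the flat, then it is divisible by the product of their equations, and so $j\le D$.
\end{lemma}

\begin{proof}
The first assertion is the Schwartz--Zippel lemma. For the second, the restriction of $R$ to each of the hyperplanes is the zero polynomial, so each equation divides $R$. These equations are pairwise coprime.
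\end{proof}

\subsection*{Sampling by hyperplanes}

\begin{lemma}\label{lem:sample}
Let $S\subseteq\F^m$ have density $\mu$, and let $s>0$. At most $\mu q/s^2$ hyperplanes $H$ satisfy $|S\cap H|\ge(\mu+s)q^{m-1}$.
\end{lemma}

\begin{proof}
Choose $h$ uniformly from the $q^{m+1}$ affine functions on $\F^m$. Its values are uniform and pairwise independent. So its number of zeros in $S$ has mean $\mu q^{m-1}$ and variance $\mu q^{m-1}(1-1/q)$. By Chebyshev's inequality, at most $\mu q(q-1)/s^2$ functions $h$ have $(\mu+s)q^{m-1}$ or more zeros in $S$. Each hyperplane is the zero set of $q-1$ functions.
\end{proof}

\subsection*{Newton iteration}

\begin{lemma}\label{lem:newton}
Let $A\in\F[x_1,x_2,z]$, $v\in\F^2$ and $\alpha\in\F$ satisfy $\partial_zA(v,\alpha)\ne0$. There is a polynomial $Q(x)$ of degree at most $d$ with the following property. If $u\in\F^2$ and $P\in\F[\lambda]$ satisfy
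\[
\deg P\le d,\qquad P(0)=\alpha,\qquad A(v+\lambda u,P(\lambda))=0,
\]
then $P(\lambda)=Q(v+\lambda u)$.
\end{lemma}

\begin{proof}
Translate so that $v=0$, and put $c=\partial_zA(0,\alpha)$. Define $Q_0=\alpha$ and $Q_k=Q_{k-1}-G_k/c$, where $G_k$ is the homogeneous part of degree $k$ of $A(x,Q_{k-1}(x))$. We show by induction that $P(\lambda)\equiv Q_k(\lambda u)\pmod{\lambda^{k+1}}$. This holds for $k=0$. For $k\ge1$, write
\[
P(\lambda)\equiv Q_{k-1}(\lambda u)+\gamma\lambda^k\pmod{\lambda^{k+1}} .
\]
Expanding to first order in $z$, the coefficient of $\lambda^k$ in $A(\lambda u,P(\lambda))$ is $G_k(u)+c\gamma$. Hence $\gamma=-G_k(u)/c$, as required. Take $Q=Q_d$.
\end{proof}

\section{The bivariate case}\label{sec:bivariate}

In this section we prove Theorem~\ref{thm:glue} for $m=2$. We are given $N\ge1000dq/t^3$ lines $\ell$ with polynomials $Q_\ell$, and we know that $d/q\le t^3/1000$. Set
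\[
a=\frac{tq}{2},\qquad b=\frac{tN}{2q},\qquad D=\Big\lfloor\frac{96d}{t^2}\Big\rfloor .
\]
The two hypotheses give $D\le a/2$ and $b\ge500d/t^2$. In particular $b>D$ and $b\ge2$.

Say that a point $x$ and a line $\ell\in\cH$ are \emph{linked} if $x\in\ell$ and $Q_\ell(x)=f(x)$. There are at least $tqN$ links. Repeatedly delete any line with fewer than $a$ remaining links and any point with fewer than $b$ remaining links. This destroys fewer than $Na+q^2b=tqN$ links, so some survive. From now on, ``point'' and ``line'' refer to the survivors. Every line is linked to at least $a$ points, and every point to at least $b$ lines.

Give $x_1,x_2,z$ the weights $1,1,d$, and let $V$ be the space of polynomials in $\F[x_1,x_2,z]$ of weighted degree at most $D$. For a point $x$, write $\hat x=(x,f(x))$. For $A\in V$ and a line $\ell$, let $A_\ell$ be the restriction of $A(x,Q_\ell(x))$ to $\ell$. It is a univariate polynomial of degree at most $D$, and its value at a point $x$ linked to $\ell$ is $A(\hat x)$. Consequently:
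\begin{itemize}
\item[(i)] If $A(\hat x)=0$ for $D+1$ points $x$ linked to $\ell$, then $A_\ell=0$, and so $A(\hat x)=0$ for all points $x$ linked to $\ell$.
\item[(ii)] Suppose $A_\ell\ne0$, and let $T(A,\ell)$ be the set of points $x$ linked to $\ell$ with $A(\hat x)\neq0$. Then at least $t^2N/16$ lines are linked to a point of $T(A,\ell)$.
\end{itemize}
For (ii), note that $|T(A,\ell)|\ge a-D$ by (i), and that every other line meets $\ell$ at most once. This gives at least $(a-D)(b-1)\ge ab/4=t^2N/16$ lines.

The theorem follows from two claims.

\begin{claim}[Interpolation]\label{clm:interp}
There is a nonzero $A\in V$ with $A_\ell=0$ for every line $\ell$.
\end{claim}

\begin{claim}[A simple root]\label{clm:simple}
If $A$ has least weighted degree among such polynomials, then $\partial_zA(\hat v)\ne0$ for some point $v$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:glue} for $m=2$]
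Take $A$ and $v$ from the claims. Lemma~\ref{lem:newton}, with $\alpha=f(v)$, gives a polynomial $Q$ of degree at most $d$ that explains every line linked to $v$. In particular $Q(v)=f(v)$. The polynomial $A(x,Q(x))$ has degree at most $D$ and vanishes on these lines. There are at least $b>D$ of them, so it is zero by Lemma~\ref{lem:zeros}. Hence
\[
A=(z-Q(x))\,B\qquad\text{for some }B\in V,\qquad\text{and}\qquad B(\hat v)=\partial_zA(\hat v)\ne0 .
\]
Thus $B_\ell\ne0$ for any line $\ell$ linked to $v$. By (ii), at least $t^2N/16$ lines $\ell'$ are linked to a point $x$ with $B(\hat x)\ne0$, and so have $B_{\ell'}\ne0$. Since $(Q_{\ell'}-Q|_{\ell'})B_{\ell'}=A_{\ell'}=0$, each of them is explained by $Q$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:interp}]
Start with $V_0=V$. In round $j$, choose if possible a polynomial $A_j\in V_{j-1}$ and a line $\ell_j$ with $(A_j)_{\ell_j}\ne0$, and put
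\[
V_j=\{A\in V_{j-1}:A_{\ell_j}=0\},\qquad T_j=T(A_j,\ell_j).
\]
Each round lowers the dimension by at least $1$ and at most $D+1$. Suppose the process stops after $r$ rounds. Every $A\in V_r$ then has $A_\ell=0$ for all $\ell$, so it is enough to show that $V_r\ne0$.

Every member of $V_j$, including each later $A_i$, vanishes at $\hat x$ for all $x\in T_j$. So the sets $T_j$ are disjoint. Suppose a line $\ell$ is linked to points from $D+1$ of the sets $T_1,\dots,T_j$. By (i), every member of $V_j$ vanishes at $\hat x$ for all $x$ linked to $\ell$, so $\ell$ is linked to no point of a later $T_i$. Each line is therefore linked to points from at most $D+1$ of the sets. Counting these line--set pairs using (ii) gives
\[
r\cdot t^2N/16\le N(D+1),\qquad\text{so}\qquad r(D+1)\le16(D+1)^2/t^2 .
\]
On the other hand, since $D+1>96d/t^2$,
\[
\dim V=\sum_{k=0}^{\lfloor D/d\rfloor}\binom{D-kd+2}{2}
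\ge\frac1d\int_0^{D+1}\frac{y^2}{2}\,dy=\frac{(D+1)^3}{6d}>\frac{16(D+1)^2}{t^2}.
\]
Hence $V_r\neq0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:simple}]
Suppose $\partial_zA(\hat x)=0$ for every point $x$. Let $x$ be linked to a line $\ell$ of direction $u$. Differentiating $A_\ell=0$ at $x$ gives
\[
u_1\,\partial_{x_1}A(\hat x)+u_2\,\partial_{x_2}A(\hat x)=0 .
\]
Each point is linked to lines in at least two directions, so all three partial derivatives of $A$ vanish at every $\hat x$. By (i), each partial derivative $A'$ has $A'_\ell=0$ for all $\ell$, and so $A'=0$ by minimality. Thus every exponent in $A$ is divisible by the characteristic $p$. As $\F$ is finite, $A=\tilde A^p$ for a polynomial $\tilde A$, which also has $\tilde A_\ell=0$ for all $\ell$. Since $A$ is not constant, this contradicts minimality.
\end{proof}

\section{Lifting to $m$ variables}\label{sec:lifting}

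\subsection{Gluing hyperplanes: Proof of Theorem~\ref{thm:glue} for $m\ge3$}

Rounding $t$ up to a multiple of $q^{1-m}$ preserves the hypotheses and strengthens the conclusion. We may therefore choose, for each $H\in\cH$, a set $S_H\subseteq H$ of exactly $tq^{m-1}$ points on which $Q_H=f$.

Call $H,H'\in\cH$ \emph{consistent} if $Q_H=Q_{H'}$ on $H\cap H'$. Equal or parallel hyperplanes are consistent. Let $\Gamma(H)$ be the set of members of $\cH$ consistent with $H$, and put $\Delta=(d+1)q^2$. The hypotheses give
\begin{equation}\label{eq:small}
2q^2\le\Delta\le t^3N/500\qquad\text{and}\qquad d/q\le t^3/1000 .
\end{equation}
We use three claims.

\begin{claim}[Many consistent pairs]\label{clm:dense}
$\sum_{H\in\cH}|\Gamma(H)|\ge tN^2/3$.
\end{claim}

\begin{claim}[Few common neighbours]\label{clm:common}
If $H$ and $H'$ are inconsistent, then $|\Gamma(H)\cap\Gamma(H')|\le\Delta$.
\end{claim}

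\begin{claim}[Interpolation on a clique]\label{clm:clique}
If $\cC\subseteq\cH$ is pairwise consistent, then some polynomial of degree at most $d$ explains all but at most $\Delta$ members of $\cC$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:glue} for $m\ge3$]
Let $\bad(H)$ be the number of ordered inconsistent pairs in $\Gamma(H)$. Claim~\ref{clm:common} gives $\sum_H\bad(H)\le\Delta N^2$. By Claim~\ref{clm:dense}, Cauchy--Schwarz and \eqref{eq:small},
\[
\sum_{H\in\cH}\big(|\Gamma(H)|^2-6\bad(H)\big)\ge\frac{t^2N^3}{9}-6\Delta N^2\ge\frac{t^2N^3}{16}.
\]
So for some $H$, the number $n=|\Gamma(H)|$ satisfies $n\ge tN/4$ and $\bad(H)\le n^2/6$.

Let $\cC$ consist of the members of $\Gamma(H)$ that are inconsistent with at most $n/3$ members of $\Gamma(H)$. Then $|\cC|\ge n/2$. Any two members of $\cC$ have at least $n/3\geq tN/12>\Delta$ common neighbours, so they are consistent by Claim~\ref{clm:common}. By Claim~\ref{clm:clique}, one polynomial explains at least $tN/8-\Delta\ge t^2N/16$ hyperplanes.
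\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:dense}]
Let $w(H,H')=|S_H\cap S_{H'}|/q^{m-2}$. By Cauchy--Schwarz,
\[
\sum_{H,H'\in\cH}w(H,H')=\frac1{q^{m-2}}\sum_{x\in\F^m}|\{H:x\in S_H\}|^2\ge\frac{(Ntq^{m-1})^2}{q^{2m-2}}=t^2N^2 .
\]
Fix $H$. The terms of $\sum_{H'}w(H,H')$ are of four kinds.
\begin{itemize}
\item The term $H'=H$ equals $tq\le q^2/t$.
\item The terms with $H'\ne H$ and $w\ge2t$ sum to at most $q^2/t$. Indeed, by Lemma~\ref{lem:sample} inside $H$, at most $q/t$ hyperplanes of $H$ contain $2tq^{m-2}$ or more points of $S_H$. Each is $H\cap H'$ for at most $q$ choices of $H'$, and each such term is at most $1$.
\item If $H'$ is inconsistent with $H$, then $w\le d/q$. This follows from Lemma~\ref{lem:zeros} on $H\cap H'$, because $Q_H=f=Q_{H'}$ on $S_H\cap S_{H'}$.
\item The remaining terms sum to at most $2t\,|\Gamma(H)|$.
\end{itemize}
By \eqref{eq:small}, the first three kinds contribute at most $2q^2/t+Nd/q\le0.003\,t^2N$. Summing over $H$ gives $2t\sum_H|\Gamma(H)|\ge0.997\,t^2N^2$.
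\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:common}]
The flat $W=H\cap H'$ has codimension $2$, and $R=Q_H|_W-Q_{H'}|_W$ is nonzero. If $H''$ is consistent with both $H$ and $H'$, then $R$ vanishes on $H''\cap W$. By Lemma~\ref{lem:zeros}, $H''\cap W$ is either empty or one of at most $d$ hyperplanes of $W$. Each of these $d+1$ possibilities determines the restriction to $W$ of the equation of $H''$, up to a nonzero scalar. An affine function on $W$ has exactly $q^2$ affine extensions to $\F^m$, so there are at most $(d+1)q^2$ choices of $H''$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:clique}]
We build a polynomial $Q$ of degree at most $d$ and distinct hyperplanes $H_1,\dots,H_k\in\cC$ that it explains, starting from $Q=0$ and $k=0$. Let $L_i=0$ be the equation of $H_i$. Call $H$ \emph{transversal} if $H\cap H_1,\dots,H\cap H_k$ are $k$ distinct hyperplanes of $H$.

Suppose some transversal $H\in\cC$ is not explained by $Q$. By consistency, the nonzero polynomial $Q_H-Q|_H$ vanishes on every $H\cap H_i$. By Lemma~\ref{lem:zeros}, we have $k\le d$, and this polynomial is the restriction to $H$ of $L_1\cdots L_kR$ for some $m$-variate $R$ of degree at most $d-k$. Replace $Q$ by $Q+L_1\cdots L_kR$ and put $H_{k+1}=H$. The new $Q$ explains $H_1,\dots,H_{k+1}$.

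The process stops with $k\le d+1$, and then $Q$ explains every transversal member of $\cC$. A hyperplane that is not transversal is equal or parallel to some $H_i$, or else contains a nonempty $H_i\cap H_j$ with $i<j$ and differs from $H_i$. There are at most $kq+\binom k2q\le k^2q\le\Delta$ such hyperplanes.
\end{proof}

\subsection{Summing over dimensions: Proof of Theorem~\ref{thm:main}}

For a function $g$ on a flat, put $\rho(g)=\max\{\agr(g),\eta\}$.

\begin{lemma}\label{lem:step}
Let $m\ge2$ and $f\colon\F^m\to\F$. For a uniformly random hyperplane $H$,
\[
\E_H\,\rho(f|_H)\le\rho(f)+\tfrac32\,\eta\cdot10^{-\max\{m-3,\,0\}} .
\]
\end{lemma}

\begin{proof}
Fix $s>0$ and put $t=\rho(f)+s$. Let $N$ be the number of hyperplanes with $\rho(f|_H)\ge t$. Since $t>\eta$, they all have $\agr(f|_H)\ge t$. We claim that
\[
N\le1000\,d\,q^{e_m}/s^3 .
\]
Suppose not. As $t\ge s$, Theorem~\ref{thm:glue} applies to these hyperplanes and their best-fitting polynomials, and gives a $Q$ that explains at least $t^2N/16$ of them. The set $\{x:f(x)=Q(x)\}$ has density $\mu\le\agr(f)\le t-s$ in $\F^m$, and density at least $t$ in each explained hyperplane. Lemma~\ref{lem:sample} gives $t^2N/16\le\mu q/s^2\le tq/s^2$. Hence $N\le16q/s^3$, a contradiction.

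There are at least $q^m$ hyperplanes. With $\beta=1000\,d\,q^{e_m-m}$, we get
\[
\E_H\,\rho(f|_H)-\rho(f)\le\int_0^\infty\min\{1,\beta/s^3\}\,ds=\tfrac32\,\beta^{1/3}.
\]
Finally, $\beta=\eta^3q^{-\max\{m-3,\,0\}}$ and $q\ge1000$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho_k$ be the average of $\rho(f|_U)$ over all $k$-dimensional flats $U\subseteq\F^m$. The test can be run by first choosing a uniform line and then a uniform point on it, so $\eps\le\rho_1$. Also $\rho_m=\rho(f)\le\agr(f)+\eta$. A uniform hyperplane of a uniform $k$-flat is a uniform $(k-1)$-flat. Applying Lemma~\ref{lem:step} inside every $k$-flat, for $k=2,\dots,m$, gives
\[
\eps\le\rho_1\le\rho_m+\tfrac32\,\eta\,\big(1+1+\tfrac1{10}+\tfrac1{100}+\cdots\big)\le\agr(f)+5\eta .
\]
Since $5\eta=50(d/q)^{1/3}$, the theorem follows.
\end{proof}

\appendix

\section{The leading constant cannot be dropped}\label{app:constant}

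In small characteristic, a function can have low degree on every line without having low total degree~\cite{FS95,GKS13}. We combine this with a standard-monomial count to make the global agreement arbitrarily small.

\begin{proposition}
For every $c\in(0,1/2]$ there are an $m$, a power $q$ of $2$, and a function $f\colon\F_q^m\to\F_q$ such that, for $d=3q/4$, the function $f$ has degree at most $d$ on every line and $\agr(f)<c$.
\end{proposition}

Given any $\tau>0$, choose $\eps_0$ with $(3/4)^\tau<\eps_0<1$ and then $c\le1-\eps_0$. The resulting $f$ passes the test with probability $\eps=1$ but has $\agr(f)<\eps-\eps_0$. So the hypothesis $\eps_0>(d/q)^\tau$ is not sufficient on its own.

\begin{proof}
Fix $m\ge2$ so large that $(3/4)^m+(m/4)(3/4)^{m-1}<c/2$. Let $q$ be a large power of $2$, and put $h=\lfloor cq/(2m)\rfloor$. Let $W$ be the span of the monomials
\[
(x_ix_j)^{q/2}\,x^{e},\qquad i<j,\quad e\in\{0,\dots,h-1\}^m .
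\]
On a line with parameter $\lambda$, the product $x_ix_j$ is a quadratic. Its $(q/2)$-th power is a combination of $1$, $\lambda^{q/2}$ and $\lambda^q=\lambda$. So every member of $W$ has degree at most $q/2+mh\le d$ on every line.

Fix $S\subseteq\F_q^m$ of density at least $c$, and fix a monomial order that refines total degree. Call a monomial \emph{standard} if, as a function on $S$, it is not a combination of smaller monomials. The standard monomials form a basis of the functions on $S$, so there are $|S|$ of them. Their exponents lie in $\{0,\dots,q-1\}^m$, and every divisor of a standard monomial is standard.

Of the vectors in $\{0,\dots,q-1\}^m$, at most a $c/2$ fraction have a coordinate below $h$. Less than a $c/2$ fraction have fewer than two coordinates that are at least $3q/4$. Hence some standard monomial has all exponents at least $h$, and has exponents at least $3q/4\geq q/2+h$ in two positions $i<j$. For this pair, all $h^m$ monomials $(x_ix_j)^{q/2}x^e$ above are standard. They have degree greater than $d$, so on $S$ they are linearly independent modulo the polynomials of degree at most $d$.

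A uniformly random $f\in W$ therefore coincides on $S$ with a polynomial of degree at most $d$ with probability at most $q^{-h^m}$. There are at most $2^{q^m}$ sets $S$, and $h^m=\Omega(q^m)$ for fixed $c$ and $m$. Thus $2^{q^m}q^{-h^m}<1$ for large $q$, and some $f\in W$ has $\agr(f)<c$.
\end{proof}

\end{document}
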